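# The annihilation theorem for the basic classical and the queer Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik and Lanzmann determined which Verma modules over $\mathfrak{osp}(1|2l)$ have a centrally generated annihilator. We solve this problem for the basic classical and the queer Lie superalgebras, for every Borel subalgebra and every highest weight. The annihilator is generated by central elements if and only if the weight is strongly typical. It is generated by elements of the ghost centre if and only if the weight is typical, and then at most one non-central generator is needed, the Casimir ghost $T$. We also prove Gorelik's conjecture that the enveloping algebra becomes free over its centre, with an invariant harmonic space, once $T^2$ is inverted.

## 1. Introduction

By Duflo's theorem, the annihilator of a Verma module over a complex semisimple Lie algebra is generated by central elements. This article determines how much of that statement survives for the following Lie superalgebras $\mathfrak g$:

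- *basic*: $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$;
- *queer*: $\mathfrak q(n)$ and $\mathfrak{sq}(n)$ with $n\ge2$.

Let $U$ be the enveloping algebra, $Z$ its centre and $A$ its anticentre. The sum $Z+A$ is the *ghost centre* of [G1], and $A$ contains a distinguished element $T$ with $T^2\in Z$. We write $M(\lambda)$ for the Verma module of highest weight $\lambda-\rho$.

For basic $\mathfrak g$, the weight $\lambda$ is *typical* if $(\lambda,\beta)\neq0$ for all isotropic roots $\beta$, and *strongly typical* if this holds for all odd roots. For $\mathfrak q(n)$, it is typical if $\lambda_i+\lambda_j\ne0$ for $i\neq j$, and strongly typical if moreover no $\lambda_i$ vanishes. A uniform definition is given in 2.2.

Gorelik and Lanzmann [GL1] proved that, for $\mathfrak{osp}(1|2l)$, the ideal $\operatorname{Ann}M(\lambda)$ is centrally generated exactly when $\lambda$ is strongly typical. In [GL2] they showed that for this superalgebra it is always generated by elements of the ghost centre. Gorelik [G2] then proved central generation for strongly typical weights of all basic superalgebras, and the converse in type I. These results do not cover the remaining typical weights of $\mathfrak{osp}(2m+1|2n)$, $m\geq 1$, and $G(3)$, nor the queer series.

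**Theorem 1.** *Fix any Borel subalgebra and any weight $\lambda$, and put $\mathfrak m=\operatorname{Ann}_ZM(\lambda)$.*

1. *If $\lambda$ is strongly typical, then $\operatorname{Ann}M(\lambda)=U\mathfrak m$.*
2. *If $\lambda$ is typical but not strongly typical, then $\operatorname{Ann}M(\lambda)=U\mathfrak m+UT\ne U\mathfrak m$.*
3. *If $\lambda$ is atypical, then $\operatorname{Ann}M(\lambda)$ is not generated by its intersection with $Z+A$.*

The theorem also holds for $\mathfrak{pq}(n)$ and $\mathfrak{psq}(n)$, $n\ge3$ (see 5.4). To our knowledge, part 2 is new except for $\mathfrak{osp}(1|2l)$, and part 1 is new for the queer series. Part 3 is elementary. The proof does not use the annihilation theorems quoted above.

Kostant's separation theorem holds for $\mathfrak{osp}(1|2l)$ [Mu1] and fails for the other basic superalgebras [G1]. Gorelik proved the following substitute in type I and conjectured it in type II [G2, 1.2].

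**Theorem 2.** *For every basic or queer $\mathfrak g$ there is an $\operatorname{ad}\mathfrak g$-submodule $H\subset U[T^{-2}]$ such that multiplication $H\otimes Z[T^{-2}]\to U[T^{-2}]$ is bijective.*

The proofs proceed as follows.

1) To each finite dimensional $\mathfrak g_0$-module $V$ we attach a Parthasarathy–Ranga-Rao–Varadarajan (PRV) determinant. We find its factors in the direction of a simple root by comparing a rank one computation with its leading term. This degree count is the method of [JL] and [GL1].

2) Away from the even root hyperplanes we use the double commutant theorem. This step is close in spirit to Penkov's treatment of generic representations [Pe]. To include the "exotic" hyperplanes of [GL1], we adjoin the parity operator to $U$, as is done in the quantum setting in [La].

3) The space $\operatorname{Hom}_{\mathfrak g_0}(V,U)$ is free over the centre of $U(\mathfrak g_0)$, hence Cohen–Macaulay. It is therefore locally free over $Z$ at typical points. Together with Lindel's theorem on projective modules, this gives Theorem 2.

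4) By 3), a failure of the annihilation theorem at a typical weight would occur along a whole hypersurface. Steps 1) and 2) exclude every hypersurface.

We do not obtain generators of $\operatorname{Ann}M(\lambda)$ for atypical $\lambda$. In 5.5 we show that the ghost centre need not generate even the common annihilator of all Verma modules with a given atypical central character.

## 2. Background

### 2.1. Verma modules

The ground field is $\mathbb C$. Let $\mathfrak h=\mathfrak h_0\oplus\mathfrak h_1$ be a Cartan subalgebra; $\mathfrak h_1=0$ in the basic case. Put $r=\dim\mathfrak h_0$ and $S=S(\mathfrak h_0)$. Let $\Delta=\Delta_0\cup\Delta_1$ be the set of roots and $W$ the Weyl group of $\mathfrak g_0$. Put $U_0=U(\mathfrak g_0)$, with centre $Z_0$.

A real linear form on $\mathbb R\Delta$ vanishing on no root defines a decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ and a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n^+$. As usual $\rho=\rho_0-\rho_1$. We write $\mu<\lambda$ if $\lambda-\mu\in\mathbb N\Delta^+\setminus\{0\}$.

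For $\lambda\in\mathfrak h_0^*$ let $C(\lambda)=U(\mathfrak h)\otimes_S\mathbb C_{\lambda-\rho}$. This is a Clifford algebra on $\mathfrak h_1$. The module $M(\lambda)$ is induced from $\mathfrak b$, starting with a simple graded $C(\lambda)$-module. The module $\widetilde M(\lambda)$ is induced from $C(\lambda)$ itself, so it carries a commuting right action of $C(\lambda)$. The two coincide in the basic case. (In [G4] they are called the Weyl and the Verma module, respectively.)

We call the weight space of weight $\lambda-\rho$ the *top*. Let $\widetilde L(\lambda)$ be the quotient of $\widetilde M(\lambda)$ by its largest submodule not meeting the top.

Let $\Gamma$ be the multiset of all sums $\frac12\sum_{\beta\in\Delta_1^+}\pm\beta$. Let $M_0(\mu)$ be the $\mathfrak g_0$-Verma module of highest weight $\mu-\rho_0$. By the PBW theorem,

$$\widetilde M(\lambda)\text{ has a }\mathfrak g_0\text{-filtration with factors }M_0(\lambda+\nu)\otimes C(\lambda),\quad\nu\in\Gamma.\tag{1}$$

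### 2.2. The centre and the anticentre

Let $\Upsilon:U\to U(\mathfrak h)$ be the projection along $\mathfrak n^-U+U\mathfrak n^+$, and let $\Upsilon_\lambda(u)$ be the image of $\Upsilon(u)$ in $C(\lambda)$. For $\beta\in\Delta_1^+$ choose odd root vectors $x_\beta,y_\beta$ of weights $\beta,-\beta$. Put

$$\theta_\beta(\lambda)=\lambda([x_\beta,y_\beta]),\qquad\theta=\prod_{\beta\in\Delta_1^+}\theta_\beta .$$

Up to a scalar, $\theta_\beta(\lambda)$ is $(\lambda,\beta)$ in the basic case and $\lambda_i+\lambda_j$ in the queer case. We call an odd root $\beta$ *isotropic* if $2\beta$ is not a root. In that case $\theta_\beta(\beta)=0$.

Let $a\in S^W$ be the product of the $\theta_\beta^2$ over the positive isotropic roots. Define $f\in S^W$ as follows.

- For basic $\mathfrak g$, it is the product of the $\theta_\beta^2$ over the other positive odd roots. Thus $f\neq1$ only for $\mathfrak{osp}(2m+1|2n)$ and $G(3)$.
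- For queer $\mathfrak g$, it is the discriminant of the form $\lambda([\cdot,\cdot])$ on $\mathfrak h_1$. This is the elementary symmetric function $e_n(\lambda)$ for $\mathfrak q(n)$, and $e_{n-1}(\lambda)$ for $\mathfrak{sq}(n)$.

In each case, *either $f=1$, or $f$ belongs to a system of free generators of the polynomial ring $S^W$*. The weight $\lambda$ is *typical* if $a(\lambda)\ne0$, and *strongly typical* if $a(\lambda)f(\lambda)\ne0$.

The twisted adjoint action is $(\operatorname{ad}'x)u=xu-(-1)^{|x|(|u|+1)}ux$, and $A$ is its space of invariants. Elements of $A$ commute up to sign with homogeneous elements of $U$. We use two known results.

**(Z)** (Kac, Sergeev, Gorelik; see [G3], [Mu2, Ch. 13], [G4, §13].) The map sending $z\in Z$ to the function $\lambda\mapsto\Upsilon_\lambda(z)$ does not depend on $\mathfrak b$. It identifies $Z$ with the algebra of elements of $S^W$ that are constant on $\lambda+\mathbb C\beta$ whenever $\beta$ is isotropic and $\theta_\beta(\lambda)=0$.

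**(A)** ([G1, §4], [G4, §10].) The same map sends $A$ onto $S^W\theta\,t_{\mathfrak h}$, and sends $T$ to $\theta\,t_{\mathfrak h}$. Here $t_{\mathfrak h}=1$ in the basic case. In the queer case $t_{\mathfrak h}$ is the antisymmetrized product of a basis of $\mathfrak h_1$, normalized so that $t_{\mathfrak h}^2=f$.

Consequently $T^2=af$, $aS^W\subset Z$ and $Z[a^{-1}]=S^W[a^{-1}]$. In particular, a typical $\lambda$ shares its central character only with the weights in $W\lambda$.

### 2.3. The Clifford filtration

We filter $U$ by giving $\mathfrak g_1$ degree $1$ and $\mathfrak g_0$ degree $2$. Then $\operatorname{gr}U$ is the Clifford algebra of $\mathfrak g_1$ over $S(\mathfrak g_0)$. Antisymmetrization identifies it with $\Lambda\mathfrak g_1\otimes S(\mathfrak g_0)$. For $x\in\mathfrak g_1$, the operator $u\mapsto xu+(-1)^{|u|}ux$ becomes $u\mapsto 2x\wedge u$.

The Clifford form is non-degenerate at strongly typical points, so the supercentre of $\operatorname{gr}U$ is $S(\mathfrak g_0)$. Hence the symbol of $z\in Z$ lies in $S(\mathfrak g_0)^{\mathfrak g_0}\cong S^W$, and is the leading term of the polynomial $z$. The filtration of $Z$ is thus induced by the grading of $S^W$, with degrees doubled.

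### 2.4. Minimal weights

Call $\lambda$ *minimal* if there is no $w\in W$ with $w\lambda<\lambda$. Every $W$-orbit contains a minimal weight.

**Lemma.** *Let $\lambda$ be typical and minimal. Then $\widetilde L(\lambda)=\widetilde M(\lambda)$, and $M(\lambda)$ is simple as a graded module. If $C(\lambda)$ is semisimple, then $\widetilde M(\lambda)$ is semisimple as an ungraded module, its commutant is $C(\lambda)$, and $\operatorname{Ann}\widetilde M(\lambda)=\operatorname{Ann}M(\lambda)$.*

*Proof.* A non-zero submodule not meeting the top would contain a primitive vector of weight $\mu-\rho$ with $\mu<\lambda$. Comparing central characters gives $\mu\in W\lambda$, which is impossible. The remaining assertions follow by decomposing $C(\lambda)$ into simple modules, ungraded or graded. ∎

### 2.5. Comparison of annihilators

**Lemma.** *Let $M,M'$ be Verma modules, possibly for different Borel subalgebras. If $M'$ is simple and $\operatorname{Ann}M'\subset\operatorname{Ann}M$, then $\operatorname{Ann}M'=\operatorname{Ann}M$.*

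*Proof.* The algebra $U$ is finite over $U_0$, and both modules have finite filtrations by $\mathfrak g_0$-Verma modules. Hence $U/\operatorname{Ann}M$ and $U/\operatorname{Ann}M'$ both have Gelfand–Kirillov dimension $\dim\mathfrak g_0-r$.

The algebra $U/\operatorname{Ann}M'$ is noetherian and graded prime, hence semiprime. A non-zero graded ideal in it has zero annihilator, so it is essential, and it contains a regular element by Goldie's theorem. The quotient by such an ideal has smaller dimension [KL, 3.15]. ∎

### 2.6. The parity operator

For $\mathfrak{osp}(2m+1|2n)$ and $G(3)$ put $\widehat U=U\oplus U\sigma$, where $\sigma^2=1$ and $\sigma u\sigma=(-1)^{|u|}u$. Then $\widehat Z=Z\oplus Z\sigma T$ is central in $\widehat U$. Let $\sigma$ act on $M(\lambda)$ by parity, the top being even, and put $\Upsilon(u+u'\sigma)=\Upsilon(u+u')$. The element $\sigma T$ acts on $M(\lambda)$ by the scalar $\theta(\lambda)$.

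For all other $\mathfrak g$ put $\widehat U=U$ and $\widehat Z=Z$.

## 3. The Parthasarathy–Ranga-Rao–Varadarajan determinants

### 3.1. Construction

From now on $V$ denotes a finite dimensional semisimple $\mathfrak g_0$-module with weights in $\mathbb Z\Delta$. Up to isomorphism there are countably many of them. Write $[X:V]=\dim\operatorname{Hom}_{\mathfrak g_0}(V,X)$, and put

$$N=N(V)=\operatorname{Hom}_{\mathfrak g_0}(V,U),\quad\widehat N=\operatorname{Hom}_{\mathfrak g_0}(V,\widehat U),\quad P=V^*\otimes\Lambda\mathfrak g_1,\quad d=\dim P_0 ,$$

where $P_\mu$ denotes a weight space. For $I\subset\Delta_1^+$ let $x_I$ and $y_I$ be the ordered products of the $x_\beta$ and of the $y_\beta$, $\beta\in I$. For $\varphi\in\widehat N$ set

$$\widehat\Psi_\lambda(\varphi)=\bigl(\Upsilon_\lambda(x_I\,\varphi(v)\,y_J)\bigr)_{I,J,v}.$$

Here $v$ runs through a weight basis of $V$, and only triples of total weight zero are kept. Using a PBW basis of $C(\lambda)$, we view this as a vector in $\mathbb C^d$. Letting $\lambda$ vary gives a $\widehat Z$-linear map $\widehat\Psi:\widehat N\to S^d$. We denote the restrictions to $N$ by $\Psi_\lambda$ and $\Psi$.

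**Lemma.** *Let $X^\pm\subset U(\mathfrak n^\pm)$ be $\operatorname{ad}\mathfrak h_0$-stable subspaces with*
$$U(\mathfrak n^+)=X^++U(\mathfrak n^+)\mathfrak n_0^+,\qquad U(\mathfrak n^-)=X^-+\mathfrak n_0^-U(\mathfrak n^-).$$
*An $\operatorname{ad}\mathfrak g_0$-stable subspace $Y\subset\widehat U$ annihilates $\widetilde L(\lambda)$ if and only if $\Upsilon_\lambda(X^+YX^-)=0$.*

*Proof.* The space $Y$ annihilates $\widetilde L(\lambda)$ if and only if $\Upsilon_\lambda(xYy)=0$ for all weight vectors $x\in U(\mathfrak n^+)$, $y\in U(\mathfrak n^-)$. Assume this for $x\in X^+$, $y\in X^-$, and induct on the height of $\operatorname{wt}x-\operatorname{wt}y$.

Suppose $y=ey'$ with a root vector $e\in\mathfrak n_0^-$. Then $xYy\subset xeYy'+xYy'$. Modulo $\mathfrak n^-U$, the element $xe$ is a sum of terms $kx'$ with $k\in U(\mathfrak h)$ and with $x'\in U(\mathfrak n^+)$ of smaller height than $x$. Since $\Upsilon(ku)=k\Upsilon(u)$, the induction hypothesis applies. The case $x\in U(\mathfrak n^+)\mathfrak n_0^+$ is symmetric. ∎

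It follows that

$$\operatorname{rank}\Psi_\lambda=[U/\operatorname{Ann}_U\widetilde L(\lambda):V],\qquad\operatorname{rank}\widehat\Psi_\lambda=[\widehat U/\operatorname{Ann}_{\widehat U}\widetilde L(\lambda):V].\tag{2}$$

### 3.2. The leading term

We recall two classical facts [Ko], [PRV]. The space $(P\otimes S(\mathfrak g_0))^{\mathfrak g_0}$ is free of rank $d$ over $S(\mathfrak g_0)^{\mathfrak g_0}$. The images of a basis in $P_0\otimes S$ have, up to a non-zero scalar, determinant

$$\prod_{\alpha\in\Delta_0^+}(\alpha^\vee)^{n_\alpha},\qquad n_\alpha=\sum_{m\ge1}\dim P_{m\alpha}.$$

This space is $\operatorname{gr}N$. Lift a homogeneous basis to $\varphi_1,\dots,\varphi_d\in N$. These elements form a $Z_0$-basis of $N$. Define

$$\mathrm{PRV}_V=\det(\Psi\varphi_1,\dots,\Psi\varphi_d)\in S.$$

**Lemma.** *Up to a non-zero scalar, the leading term of $\mathrm{PRV}_V$ is $\theta^d\prod_{\alpha\in\Delta_0^+}(\alpha^\vee)^{n_\alpha}$. The map $\Psi$ is injective.*

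*Proof.* Replace each $\Upsilon(x_I\varphi_j(v)y_J)$ by its symbol in degree $|I|+\deg\varphi_j+|J|$. If the resulting matrix has non-zero determinant, that determinant is the leading term.

This matrix is the product of the classical matrix above and the matrix of the $S$-linear map

$$u\mapsto\bigl(\operatorname{gr}\Upsilon(x_Iuy_J)\bigr)_{I,J}$$

on $P_0\otimes S$. The latter is computed in the Clifford algebra $\operatorname{gr}U/(\mathfrak n_0^\pm)$ over $S$.

Use the basis $v^*\otimes y_{J'}kx_{I'}$, with $k$ a monomial in $\mathfrak h_1$. The element $\operatorname{gr}\Upsilon(x_I\,y_{J'}kx_{I'}\,y_J)$ vanishes unless $I\supset J'$ and $J\supset I'$. For $I=J'$ and $J=I'$ it equals $\pm k\prod_{\beta\in I'}\theta_\beta\prod_{\beta\in J'}\theta_\beta$. So the second matrix is triangular.

In its determinant, $\theta_\beta$ occurs twice for each zero weight basis vector containing both $x_\beta$ and $y_\beta$, and once for each vector containing exactly one of them. The vectors containing both are as numerous as those containing neither. So the exponent is $d$.

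The same computation shows that the symbol of $\Psi$ is injective on $\operatorname{gr}N$. Hence $\Psi$ is injective. ∎

### 3.3. Factors attached to a simple root

Let $\alpha$ be an even root. Put $\gamma=\alpha/2$ if this is a root, and $\gamma=\alpha$ otherwise. We call such roots $\gamma$ *reduced*, and define $\gamma^\vee$ by $s_\alpha\lambda=\lambda-\langle\lambda,\gamma^\vee\rangle\gamma$. Put

$$\Sigma_\gamma=\{1,2,3,\dots\}\ \text{ if }\gamma=\alpha,\qquad\Sigma_\gamma=\{0,1,3,5,\dots\}\ \text{ if }\gamma=\alpha/2 .$$

**Proposition.** *Let $\gamma$ be a reduced simple root and $c\in\mathbb C\setminus\Sigma_\gamma$. Then $\mathrm{PRV}_V$ does not vanish identically on the hyperplane $\langle\lambda,\gamma^\vee\rangle=c$.*

*Proof.* Let $\mathfrak l$ be the sum of $\mathfrak h$ and the root spaces of the multiples of $\gamma$. Write $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$, and let $\Upsilon_{\mathfrak l}:U\to U(\mathfrak l)$ be the projection along $\mathfrak u^-U+U\mathfrak u^+$. Let $B_\lambda$ be the image of $U(\mathfrak l)$ acting on the analogue of $\widetilde L(\lambda)$ for $\mathfrak l$, of highest weight $\lambda-\rho$.

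Embed $\Lambda\mathfrak u_1^\pm$ in $U$ by antisymmetrization, and put $V'=\Lambda\mathfrak u_1^+\otimes V\otimes\Lambda\mathfrak u_1^-$. Note that $V'^*\otimes\Lambda\mathfrak l_1$ has the same character as $P$. Each $\varphi\in N$ gives an $\mathfrak l_0$-map

$$V'\to B_\lambda,\qquad x\otimes v\otimes y\mapsto\Upsilon_{\mathfrak l}(x\varphi(v)y).$$

If this map is zero, then $\Psi_\lambda\varphi=0$. This follows from Lemma 3.1 with $X^+=U(\mathfrak l\cap\mathfrak n^+)\Lambda\mathfrak u_1^+$ and $X^-=\Lambda\mathfrak u_1^-U(\mathfrak l\cap\mathfrak n^-)$. Therefore

$$\operatorname{rank}\Psi_\lambda\le\dim\operatorname{Hom}_{\mathfrak l_0}(V',B_\lambda).\tag{3}$$

Let $m\in\Sigma_\gamma$ be positive, and let $\lambda$ be general subject to $\langle\lambda,\gamma^\vee\rangle=m$. The $\mathfrak l$-module in question is then finite dimensional. By (1) for $\mathfrak l$, it is a quotient of $E\otimes C(\lambda)$ as an $(\mathfrak l_0,C(\lambda))$-bimodule, where the simple $\mathfrak{sl}(2)$-summands of $E$ have dimensions

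$$m\ \ (\text{type }\mathfrak{sl}(2)),\qquad\tfrac{m+1}2,\ \tfrac{m-1}2\ \ (\text{type }\mathfrak{osp}(1|2)),\qquad m+1,\ m-1\ \ (\text{queer type}).$$

So $B_\lambda$ embeds in $\operatorname{End}E\otimes C(\lambda)$ as an $\mathfrak l_0$-module. In all three cases

$$(1-e^{-\alpha})\operatorname{ch}E=e^{\lambda-\rho}(1-e^{-m\gamma})\operatorname{ch}\Lambda(\mathfrak l_1\cap\mathfrak n^-).$$

The dimension of the $\mathfrak l_0$-invariants of a finite dimensional weight module $X$ is the constant term of $\frac12(1-e^\alpha)(1-e^{-\alpha})\operatorname{ch}X$. Hence the right side of (3) is at most the constant term of $\frac12(2-e^{m\gamma}-e^{-m\gamma})\operatorname{ch}P$, which is $d-\dim P_{m\gamma}$. Thus $(\gamma^\vee-m)^{\dim P_{m\gamma}}$ divides $\mathrm{PRV}_V$.

Now let $\gamma=\alpha/2$ and $\langle\lambda,\gamma^\vee\rangle=0$. The $\mathfrak l$-module is then the oscillator module. So $B_\lambda$ is the first Weyl algebra, which contains each finite dimensional simple $\mathfrak{sl}(2)$-module once. Each simple summand of $V'$ with weights in $\mathbb Z\gamma$ contributes $1$ to the right side of (3) and $2$ to $d$. The other summands contribute to neither. Thus $(\gamma^\vee)^{d/2}$ divides $\mathrm{PRV}_V$.

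If $\gamma=\alpha$, the factors found have total degree $n_\alpha$. If $\gamma=\alpha/2$, then $1+e^\gamma$ divides $\operatorname{ch}P$, so $\sum_{m\in\mathbb Z}(-1)^m\dim P_{m\gamma}=0$. Their total degree is then

$$\frac d2+\sum_{m>0\text{ odd}}\dim P_{m\gamma}=d+n_\alpha .$$

In both cases this is the full exponent of $\gamma^\vee$ in the leading term, by Lemma 3.2. So there is no further factor $\gamma^\vee-c$. ∎

### 3.4. Generic weights

**Proposition.** *Let $\lambda$ be typical and minimal, with $C(\lambda)$ semisimple. Assume:*

*(a) $\langle\mu,\alpha^\vee\rangle\notin\mathbb Z$ for all $\mu\in\lambda+\Gamma$ and $\alpha\in\Delta_0$;*

*(b) any two distinct $W$-conjugate elements of $\lambda+\Gamma$ differ by an odd multiple of a non-isotropic odd root.*

*Then $\widehat\Psi_\lambda$ is surjective.*

*Proof.* By (a), the modules $M_0(\mu)$, $\mu\in\lambda+\Gamma$, are simple and projective in the category $\mathcal O$ of $\mathfrak g_0$. So (1) gives

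$$\widetilde M(\lambda)=\bigoplus_\mu M_0(\mu)\otimes E_\mu .$$

Here $E_\mu$ is a free right $C(\lambda)$-module whose rank $m_\mu$ is the multiplicity of $\mu-\lambda$ in $\Gamma$.

Let $B$ be the image of $\widehat U$ in $\operatorname{End}\widetilde M(\lambda)$. By (b), the summands are separated by the eigenvalues of $Z_0$ and, when it is present, of $\sigma$. So $B$ contains the projections onto them.

Let $F_{\mu\mu'}$ be the space of $\operatorname{ad}\mathfrak g_0$-finite maps $M_0(\mu)\to M_0(\mu')$. Since $\mu$ is dominant and regular, the Bernstein–Gelfand equivalence [BG, 5.9] shows that $F_{\mu\mu'}$ is a simple $U_0$-bimodule. Its endomorphisms are scalars, and $[F_{\mu\mu'}:V]=\dim V_{\mu'-\mu}$. Hence

$$B=\bigoplus_{\mu,\mu'}F_{\mu\mu'}\otimes B_{\mu\mu'},\qquad B_{\mu\mu'}\subset\operatorname{Hom}(E_\mu,E_{\mu'}).$$

Since $F_{\mu\mu'}M_0(\mu)=M_0(\mu')$, the sum $B'=\bigoplus B_{\mu\mu'}$ is a subalgebra of $\operatorname{End}E$, where $E=\bigoplus E_\mu$. It contains the projections onto the $E_\mu$. The $B'$-submodules and $B'$-endomorphisms of $E$ therefore correspond bijectively to the $\widehat U$-submodules and $\widehat U$-endomorphisms of $\widetilde M(\lambda)$.

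By Lemma 2.4, $E$ is a semisimple $B'$-module with commutant $C(\lambda)$. The double commutant theorem gives $B'=\operatorname{End}_{C(\lambda)}E$. Thus

$$[B:V]=\dim C(\lambda)\sum_{\mu,\mu'}m_\mu m_{\mu'}\dim V_{\mu'-\mu}=d,$$

and (2) finishes the proof. ∎

## 4. The separation theorem

### 4.1. Local freeness

Put $R=Z[a^{-1}]=S^W[a^{-1}]$ and $\widehat R=\widehat Z[a^{-1}]$. If $\widehat R\ne R$, then $\widehat R\cong R[t]/(t^2-af)$, where $a$ is a unit and $f$ is a coordinate. So both rings are regular domains of dimension $r$.

**Proposition.** *The module $N[a^{-1}]$ is projective of rank $d$ over $R$. The module $\widehat N[a^{-1}]$ is projective of rank $d$ over $\widehat R$.*

*Proof.* By Lemma 3.2, $N[a^{-1}]$ embeds in $S[a^{-1}]^d$. So it is finitely generated over $R$, and so is $\widehat N[a^{-1}]$. Its rank is at least $d$, since $\mathrm{PRV}_V\ne0$.

For the opposite inequality, let $s_j$ be the dimension of the $j$-th filtered piece of $S^W$. The $j$-th piece of $N$ has dimension asymptotic to $ds_j$, since $\operatorname{gr}N$ is free of rank $d$ over $S^W$. The $j$-th piece of $Z$ has dimension asymptotic to $s_j$, since $aS^W\subset Z\subset S^W$. So $N$ cannot contain more than $d$ elements linearly independent over $Z$. If $\widehat U\ne U$, then $\widehat N[a^{-1}]$ has rank $2d$ over $R$, hence rank $d$ over $\widehat R$.

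Let $\mathcal C$ be the commutative algebra generated by $Z_0$ and $\widehat Z$. It is contained in $\widehat U^{\mathfrak g_0}$, which is $\widehat N$ for the trivial module $V$. Hence $\mathcal C$ is finite over $Z_0$, and $\mathcal C[a^{-1}]$ is finite over $\widehat R$.

The $\mathcal C$-module $\widehat N$ is free over $Z_0$, a polynomial ring in $r$ variables. So it has depth $r$ at each maximal ideal in its support. Depth is preserved under restriction of scalars along a finite homomorphism. Thus $\widehat N[a^{-1}]$ has depth $r$ at each maximal ideal of $\widehat R$, and it is projective by the Auslander–Buchsbaum formula. The same argument applies to $N$ and $R$. ∎

In particular, if $\mathfrak m\subset Z$ is the maximal ideal of a typical weight, then

$$[U/U\mathfrak m:V]=\dim N/\mathfrak mN=d.\tag{4}$$

### 4.2. Proof of Theorem 2

This subsection is not used in Section 5. Put $R'=Z[T^{-2}]=S^W[(af)^{-1}]$. We work in the category $\mathcal F$ of graded $\mathfrak g$-modules that are sums of finite dimensional simple $\mathfrak g_0$-modules, with even morphisms. Let $U'$ denote $U$ with the twisted adjoint action. We use three facts from [G1, §3]:

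- modules induced from $\mathfrak g_0$ are also coinduced, so they are injective in $\mathcal F$;
- $U'\cong\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}U_0$;
- for a basis $\xi_1,\dots,\xi_k$ of $\mathfrak g_1$ there is an element $\omega=\xi_1\cdots\xi_k+(\text{shorter monomials in the }\xi_i)$ with $\mathfrak g\omega\subset U\mathfrak g_0$.

By Lemma 3.2, $T^2$ is not a zero divisor in $U$. So $Y=U'[T^{-2}]$ is an increasing union of injectives. It is injective because $\mathcal F$ is locally noetherian. Right multiplication by $T$ is an $R'$-linear bijection $Y\to U[T^{-2}]$ carrying $\operatorname{ad}'$ to $\operatorname{ad}$. It therefore suffices to factorize $Y$.

Let $L$ be a simple object of $\mathcal F$ with weights in $\mathbb Z\Delta$, and put $K=\operatorname{Hom}_{\mathcal F}(L,U')\subset N(L)$.

**4.2.1.** *The $R'$-module $K[T^{-2}]=\operatorname{Hom}_{\mathcal F}(L,Y)$ is projective.*

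Resolve $L$ by modules induced from finite dimensional $\mathfrak g_0$-modules, and apply the exact functor $\operatorname{Hom}_{\mathcal F}(-,Y)$. We obtain an exact sequence

$$0\to K[T^{-2}]\to Q^0\to Q^1\to\cdots.$$

Each $Q^i$ is a direct summand of some $N(V)[T^{-2}]$, so it is finitely generated and projective by 4.1. Since $R'$ has finite global dimension, the claim follows.

**4.2.2.** *The module $\operatorname{gr}K$ is free over $S^W$.*

Let $\varphi\in K$ have degree $j$ and symbol $\bar\varphi$. For $x\in\mathfrak g_1$, the element $(\operatorname{ad}'x)\varphi(v)=\varphi(xv)$ has degree at most $j$. By 2.3, $x\wedge\bar\varphi(v)=0$. Thus $\bar\varphi$ is an even $\mathfrak g_0$-map $L\to\Lambda^k\mathfrak g_1\otimes S(\mathfrak g_0)$.

Conversely, let $\psi:L\to U_0$ be a $\mathfrak g_0$-map of the parity of $k$. The element $\omega\cdot\psi$ of $\operatorname{Hom}_{\mathbb C}(L,U')$ is $\mathfrak g$-invariant, and its symbol is $2^k\,\xi_1\wedge\dots\wedge\xi_k\otimes\bar\psi$. So $\operatorname{gr}K$ consists of all the even maps above. It is free by Kostant's theorem.

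**4.2.3.** *The $R'$-module $K[T^{-2}]$ is free.*

Form the Rees algebra of $Z$ and the Rees module of $K$, with parameter $\hbar$. Invert the homogeneous element corresponding to $T^2=af$. The polynomial $af$ is homogeneous and $afS^W\subset Z$. By 2.3, the localized Rees algebra is therefore that of $S^W$, which is isomorphic to $R'[\hbar]$.

Let $\mathcal K$ be the localized Rees module. The injective map $\Psi$ raises degrees by a bounded amount. So it embeds $\mathcal K$ in a finite sum of copies of $S[(af)^{-1}][\hbar]$, and $\mathcal K$ is finitely generated.

The module $\mathcal K$ has no $\hbar$-torsion. The quotient $\mathcal K/\hbar\mathcal K$ is free by 4.2.2, and $\mathcal K[\hbar^{-1}]$ is projective by 4.2.1. Hence $\mathcal K$ is projective over $R'[\hbar]$.

By Lindel's theorem [Li], for a regular finitely generated $\mathbb C$-algebra $R'$, every finitely generated projective $R'[\hbar]$-module is extended from $R'$. Therefore

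$$K[T^{-2}]=\mathcal K/(\hbar-1)\mathcal K\cong\mathcal K/\hbar\mathcal K$$

is free.

**4.2.4.** Choose an $R'$-basis of $\operatorname{Hom}_{\mathcal F}(L,Y)$ for each $L$. The images of these maps span a semisimple submodule $H_0$ with $H_0\otimes R'\cong\operatorname{Soc}Y$. Let $H'\subset Y$ be an injective hull of $H_0$.

The map $H'\otimes R'\to Y$ is bijective on socles, hence injective. Its image is an injective submodule containing $\operatorname{Soc}Y$, hence equals $Y$. Take $H=H'T$. ∎

## 5. Main theorem

### 5.1. Surjectivity at minimal weights

**Proposition.** *If $\lambda$ is typical and minimal, then $\widehat\Psi_\lambda$ is surjective for every $V$.*

*Proof.* By 4.1, the map

$$\widehat N[a^{-1}]\otimes_{\widehat R}S[a^{-1}]\to S[a^{-1}]^d$$

is a map of vector bundles of rank $d$ on the set of typical weights. It is generically bijective by Lemma 3.2, so its degeneracy locus has pure codimension one.

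Suppose this locus contains $\lambda$. Then there is an irreducible hypersurface $D\ni\lambda$ in $\mathfrak h_0^*$ such that $\widehat\Psi_\mu$ is not surjective for any typical $\mu\in D$. In particular $\mathrm{PRV}_V$ vanishes on $D$.

Take $\mu\in D$ very general, that is, outside a suitable countable union of proper closed subsets. Then $\mu$ is typical and minimal, because $\lambda$ is.

Moreover $C(\mu)$ is semisimple. Otherwise $\mathfrak g$ is queer and $f$ vanishes on $D$. The equation of $D$ is then homogeneous, so it divides the leading term of $\mathrm{PRV}_V$. Hence it is $\mu_i+\mu_j$ or $\mu_i-\mu_j$ with $i\neq j$. The first contradicts typicality, and the second contradicts $f(1,\dots,1)\ne0$.

We shall use the following remark. For $w\ne1$, an affine subspace $\{\eta:w\eta-\eta=\nu\}$ can contain $D$ only if $w$ is a reflection $s_\alpha$ and $D$ is a hyperplane on which $\alpha^\vee$ is constant.

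*Case 1: no even coroot is constant on $D$.* Then $\mu$ satisfies (a) of Proposition 3.4. By the remark, distinct elements of $\mu+\Gamma$ are not conjugate. So $\widehat\Psi_\mu$ is surjective, a contradiction.

*Case 2: $D=\{\gamma^\vee=0\}$ with $\gamma$ odd and non-isotropic.* Put $\alpha=2\gamma$. Each odd root pairs with $\alpha^\vee$ to $0$ or $\pm1$. The number of positive ones with non-zero pairing is $2m+1$ for $\mathfrak{osp}(2m+1|2n)$, and $7$ for $G(3)$. Hence $\langle\nu,\alpha^\vee\rangle\in\frac12+\mathbb Z$ for all $\nu\in\Gamma$.

This gives (a) for $\pm\alpha$. It holds for the other even roots because $\mu$ is very general. By the remark, distinct conjugate elements of $\mu+\Gamma$ have the form $\mu+\nu$ and $\mu+s_\alpha\nu$. They differ by an odd multiple of $\gamma$, so (b) holds. Proposition 3.4 again gives a contradiction.

*Case 3: all other $D$.* Now $D=\{\gamma^\vee=c\}$ for a positive reduced root $\gamma$. Since $\lambda$ is minimal, $c$ is not a positive integer. Having excluded Case 2, we get $c\notin\Sigma_\gamma$.

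Take a real linear form vanishing on exactly those roots that are proportional to $\gamma$, and perturb it to be positive on $\gamma$. This gives a Borel subalgebra $\mathfrak b'$ for which $\gamma$ is simple. We mark the objects attached to it with a prime. By the remark, $\mu$ is also minimal for $\mathfrak b'$.

By Proposition 3.3, we may assume that $\Psi'_\mu$ is surjective for each of the countably many modules $V$. Let $\mathfrak m_\mu\subset Z$ be the maximal ideal of $\mu$. Then (2), (4) and Lemma 2.4 give $\operatorname{Ann}M'(\mu)=U\mathfrak m_\mu$. By Lemma 2.5, also $\operatorname{Ann}M(\mu)=U\mathfrak m_\mu$. Applying (2), (4) and Lemma 2.4 to $\mathfrak b$, we obtain $\operatorname{rank}\Psi_\mu=d$, a contradiction. ∎

### 5.2. Proof of parts 1 and 2 of Theorem 1

Let $\lambda$ be typical. Put $J=U\mathfrak m$ if $f(\lambda)\neq0$, and $J=U\mathfrak m+UT$ if $f(\lambda)=0$.

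In the second case $\Upsilon_\lambda(T)$ is a homogeneous normal element of $C(\lambda)$ with square zero. So $T$ kills the top of $M(\lambda)$, and hence all of $M(\lambda)$. Thus $J\subset\operatorname{Ann}M(\lambda)$ in both cases. The ideal $J$ depends only on $W\lambda$. By Lemmas 2.4 and 2.5 we may assume that $\lambda$ is minimal.

**5.2.1.** Suppose $f(\lambda)\ne0$. If $\widehat U\ne U$, then $\sigma$ acts on $M(\lambda)$ as a scalar multiple of $T$, so $U$ and $\widehat U$ have the same image. By (2), Lemma 2.4 and Proposition 5.1,

$$[U/\operatorname{Ann}M(\lambda):V]=d\quad\text{for all }V.$$

Comparison with (4) proves part 1.

**5.2.2.** Suppose $f(\lambda)=0$. Multiplication by $T$ is an endomorphism of the free module $N_{\mathfrak m}$ of rank $d$ over the regular local ring $R_{\mathfrak m}$. Its square is $af$, where $a$ is a unit and $f$ is a regular parameter.

Its cokernel is killed by $f$ and has projective dimension at most one. By the Auslander–Buchsbaum formula it is free over the regular ring $R_{\mathfrak m}/(f)$. Its rank is the order of vanishing of $\det T$ along $f=0$. Since $(\det T)^2=(af)^d$, we get

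$$[U/J:V]=d/2.\tag{5}$$

For the trivial module $V$ one has $d>0$, so (4) and (5) show that $J\ne U\mathfrak m$. It remains to prove that $[U/\operatorname{Ann}M(\lambda):V]\ge d/2$.

Let $\mathfrak g$ be basic, and let $B$ be the image of $U$ in $\operatorname{End}M(\lambda)$. The image of $\widehat U$ is $B+B\sigma$, and $B\sigma\cong B$ as a $\mathfrak g_0$-module. By Proposition 5.1 and (2), $d\le2[B:V]$.

Let $\mathfrak g$ be queer. The form $\lambda([\cdot,\cdot])$ on $\mathfrak h_1$ has corank exactly one. For $\mathfrak q(n)$ this holds because a typical weight has at most one zero coordinate. For $\mathfrak{sq}(n)$, typicality and $e_{n-1}(\lambda)=0$ force all coordinates to be non-zero, so the form is the restriction of a non-degenerate form to a hyperplane.

Thus $C(\lambda)/\operatorname{rad}C(\lambda)$ has half the dimension of $C(\lambda)$, and it acts faithfully on the top of $M(\lambda)$. Reduce the entries of the surjective map $\Psi_\lambda$ modulo the radical. The resulting map has rank $d/2$ and vanishes on $\operatorname{Hom}_{\mathfrak g_0}(V,\operatorname{Ann}M(\lambda))$. This proves part 2. ∎

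### 5.3. Proof of part 3

Let $\theta_\beta(\lambda)=0$ with $\beta$ isotropic. By (Z) and (A), the ideal generated by $(Z+A)\cap\operatorname{Ann}M(\lambda)$ is $U\mathfrak m+UA$, and it annihilates $M(\lambda+c\beta)$ for every $c\in\mathbb C$.

The algebra $Z_0$ acts on the tops of these modules by infinitely many different characters. So $Z_0\cap(U\mathfrak m+UA)$ has infinite codimension in $Z_0$. By (1), $Z_0\cap\operatorname{Ann}M(\lambda)$ has finite codimension. This completes the proof of Theorem 1. ∎

### 5.4. Central quotients

Let $\bar{\mathfrak g}$ be $\mathfrak{pq}(n)$ or $\mathfrak{psq}(n)$, $n\ge3$. Its Verma modules are the $M(\lambda)$ with $\sum\lambda_i=0$, and (Z) and (A) hold for it by [G4]. The equalities in parts 1 and 2 pass to the quotient, and the proof in 5.3 is unchanged.

For the inequality in part 2, take $\lambda$ minimal. By (2), (4) and Proposition 5.1, the annihilator of $\widetilde M(\lambda)$ in $U$ is $U\mathfrak m$. So $T$ does not annihilate $\widetilde M(\lambda)$, whereas the centre of $U(\bar{\mathfrak g})$ acts on it by scalars. Hence Theorem 1 holds for $\bar{\mathfrak g}$.

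### 5.5. Atypical central characters

The argument in 5.3 suggests that $U\mathfrak m+UA$ might be the common annihilator of all Verma modules with the atypical central character $\mathfrak m$. This is false in general.

**Proposition.** *Let $\mathfrak g=\mathfrak{osp}(4|2)$ and $\mathfrak m=\operatorname{Ann}_ZM(0)$. There is $z\in Z_0\setminus(U\mathfrak m+UA)$ annihilating every Verma module with central character $\mathfrak m$, for every Borel subalgebra.*

*Proof.* The odd roots are $\pm\varepsilon_i\pm\delta$, and the even roots are $\pm\varepsilon_1\pm\varepsilon_2$ and $\pm2\delta$. A weight with central character $\mathfrak m$ satisfies $a(\lambda)=0$ and $(\lambda,\lambda)=0$. So it lies on a line $\mathbb C\beta$ with $\beta$ odd. Let $X$ be the union of the lines $\mathbb C\beta+\nu$ for $\beta\in\Delta_1$, $\nu\in\Gamma$. It is $W$-stable and does not depend on $\mathfrak b$.

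Let $g\in S^W$ vanish on $X$, and let $z\in Z_0$ have Harish-Chandra image $g$. No even root is orthogonal to an odd one. So for very general $\lambda\in\mathbb C\beta$ the filtration (1) splits, and $zM(\lambda)=0$. The action of $z$ on a PBW basis is polynomial in $\lambda$. Hence $zM(\lambda)=0$ for all $\lambda\in\mathbb C\beta$.

Now fix $\beta=\varepsilon_1-\delta$. Choose $\lambda\in\mathbb C\beta$ such that $p=\lambda+\rho_1$ has trivial stabilizer in $W$ and lies on only one line of $X$. There is a polynomial vanishing on $X$, vanishing to second order on $Wp\setminus\{p\}$, and having non-zero derivative at $p$ in the direction $\varepsilon_2$. Let $g$ be its average over $W$.

Let $M$ be induced from the $\mathfrak b$-module $\mathbb C[t]/(t^2)$ of weight $\lambda+t\varepsilon_2-\rho$. Then $zM\ne0$, since $g(p+t\varepsilon_2)\neq0$ modulo $t^2$.

On the other hand $(\lambda+t\varepsilon_2,\beta)=0$, so $AM=0$ by (A). By (Z), an element $y\in\mathfrak m$ acts on $M$ by $y(\lambda+t\varepsilon_2)=y(t\varepsilon_2)$. This polynomial in $t$ vanishes at $0$, and it is even because $-1\in W$. So $\mathfrak mM=0$, and $z\notin U\mathfrak m+UA$. ∎

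We do not know whether such an example exists for $\mathfrak{gl}(m|n)$.
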